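\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}

\newcommand{\Mm}{\mathbf{M}^-}
\newcommand{\KPI}{\mathrm{KPI}}
\newcommand{\It}{\mathrm{It}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\coll}{\textrm{-collection}}
\newcommand{\ind}{\textrm{-induction on }\omega}
\newcommand{\tri}{\vartriangleleft}

\begin{document}
\title{The exact strength of fragments of collection\\ with induction on $\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}
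\maketitle

\begin{abstract}
Let $\Mm$ be the set theory with extensionality, emptyset, pair, union, infinity, transitive containment, $\Delta_0$-separation and set foundation, and let $\mathbf{M}$ be $\Mm$ plus powerset. We determine the $\Pi_{n+3}$-consequences of $\Pi_{n+1}$-collection together with each level of induction on $\omega$. Put $\tau_0=1$ and $\tau_{k+1}=\omega^{\tau_k}$. We show that for all $n \geq 0$ and $k \geq 1$, over either base theory,
\begin{enumerate}
\item $\Pi_{n+1}$-collection is $\Pi_{n+3}$-conservative, but not $\Sigma_{n+3}$-conservative, over strong $\Pi_n$-collection,
\item the $\Pi_{n+3}$-consequences of $\Pi_{n+1}\coll+\Sigma_{n+k+1}\ind$ are axiomatised by strong $\Pi_n$-collection and its iterations of length less than $\tau_{k+1}$. For full induction on $\omega$ the bound is $\varepsilon_0$.
\end{enumerate}
Neither the Axiom of Choice nor $V=L$ is assumed. Over $\mathbf{M}$ and for $n \geq 1$, the iteration principles in (2) say that for each $\alpha<\tau_{k+1}$ there are, above any ordinal, $\alpha$ many $\delta$ with $V_\delta \prec_{n+1} V$. This extends and sharpens both parts of a theorem of McKenzie. The proof of (2) is a forcing construction of cuts that gains one level of induction for each ordinal exponential.
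\end{abstract}

\section{Introduction}

In \cite{mck19} McKenzie measures the strength of the theories that arise when a fragment of collection is added to Mathias's weak set theory $\mathbf{M}$ \cite{mat01}. Two kinds of fragment are involved. For a class $\Gamma$ of formulae, they consist of the universal closures of the following, where $\phi \in \Gamma$ may have parameters:
\begin{itemize}
\item[]($\Gamma$-collection)
$$(\forall x \in w) \exists y\, \phi(x, y) \Rightarrow \exists C (\forall x \in w)(\exists y \in C) \phi(x, y),$$
\item[](strong $\Gamma$-collection)
$$\exists C (\forall x \in w)(\exists y\, \phi(x, y) \Rightarrow (\exists y \in C) \phi(x, y)).$$
\end{itemize}
Strong $\Pi_n$-collection lies between $\Pi_n$-collection and $\Pi_{n+1}$-collection. The main result of \cite{mck19} (Theorems 4.6 and 4.4 there) is that for $n \geq 1$,
\begin{itemize}
\item[(a)] $\mathbf{M}+\Pi_{n+1}\coll$ and $\mathbf{M}+\textrm{strong }\Pi_n\coll$ have the same $\Pi_{n+3}$-theorems,
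\item[(b)] once $\Sigma_{n+2}$-induction on $\omega$ is added, $\mathbf{M}+\Pi_{n+1}\coll$ yields a transitive model of Zermelo Set Theory with $\Pi_n$-collection.
\end{itemize}
McKenzie extends (a) to $n=0$ using the Axiom of Choice, and obtains versions of (a) and (b) without powerset using $V=L$. In each case the hypotheses supply a canonical hierarchy of sets on which the proof relies. Statement (b) shows that induction on $\omega$ adds strength to $\Pi_{n+1}$-collection, but not how much. This paper removes the extra hypotheses and finds the exact amount for every level of induction.

In section \ref{Sec:Collection} we prove (a) for all $n \geq 0$, both over $\mathbf{M}$ and over the theory $\Mm$ obtained by deleting powerset, with no form of choice. We also show that $\Pi_{n+3}$ cannot be replaced by $\Sigma_{n+3}$.

Sections \ref{Sec:Iteration} and \ref{Sec:Induction} contain the main result. We formulate a principle $\It(\gamma)$ expressing that strong $\Pi_n$-collection can be iterated $\omega^\gamma$ times. Let $\tau_0=1$, $\tau_1=\omega$, $\tau_2=\omega^\omega$, and so on. We show that if $\mathbf{B}$ is $\Mm$ or $\mathbf{M}$, then for all $n, k \geq 0$,
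\begin{enumerate}
\item $\mathbf{B}+\Pi_{n+1}\coll+\Sigma_{n+k+1}\ind$ is $\Pi_{n+3}$-conservative over
$$\mathbf{B}+\textrm{strong }\Pi_n\coll+\{\It(\gamma) \mid \gamma<\tau_k\},$$
\item the same holds for full induction on $\omega$, with $\varepsilon_0$ in place of $\tau_k$.
\end{enumerate}
The case $k=0$ is the extension of (a) just described. The theorem is proved for a more general $\mathbf{B}$, which allows an arbitrary $\Pi_{n+3}$-sentence to be added to the first theory.

Section \ref{Sec:Correct} returns to the settings of \cite{mck19}. There the iteration principles count partially elementary levels of the universe. For example, if $n \geq 1$, then the theory in (b) proves for each $j \in \omega$ that there are $\omega^j$ many $\delta$ with $V_\delta \prec_{n+1} V$, and it does not prove that there are $\omega^\omega$ many. We also obtain (b) for all $n \geq 0$, as the first case of a theorem showing that each level of induction proves the consistency of the one below.

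These results have well-known precedents in second order arithmetic. The first is the theorem of Barwise and Schlipf that $\Sigma^1_1\textrm{-}\mathrm{AC}_0$ is $\Pi^1_2$-conservative over $\mathrm{ACA}_0$, together with its higher analogues (see \cite[\S IX.4]{sim09}). The second is Friedman's theorem \cite{fri70} that $\Sigma^1_{m+1}$-choice with full induction is conservative over $\Pi^1_m$-comprehension iterated below $\varepsilon_0$, for $\Pi^1_{\min(m+2,4)}$-sentences (see also \cite{fs81}). For recent work on choice schemes and iterated reflection in that setting see \cite{suz26}. The device of cutting a nonstandard chain is due, in set theory, to Pino and Ressayre \cite{res87} (see also \cite{flw16}), and section \ref{Sec:Collection} is a hierarchy-free version of its use in \cite{mck19}. The lower bound in section \ref{Sec:Iteration} uses Gentzen's jump \cite{gen43}. Our iteration principles are modelled on the $\alpha$-large sets of Ketonen and Solovay \cite{ks81}. Avigad and Sommer \cite{as97} use such sets to build cuts satisfying induction, and generic cuts in models of arithmetic are studied by Kaye \cite{kay08}. The main new ingredient here is Theorem \ref{Th:Forcing}, which builds cuts satisfying induction when the parameters range over infinite sets that need not be well-orderable.

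\section{Background} \label{Sec:Background}

Our notation follows \cite{mck19}. The classes $\Delta_0$, $\Sigma_m$, $\Pi_m$ are those of the L\'{e}vy hierarchy. If $\mathcal{M}=\langle M, \in^{\mathcal{M}}\rangle$ is a structure and $a \in M$, then $a^*$ is the set of $x \in M$ with $x \in^{\mathcal{M}} a$. We call $N \subseteq M$ \emph{transitive} if $a^* \subseteq N$ for all $a \in N$, and write $\mathcal{N}$ for the substructure with domain $N$. The notation $\mathcal{N} \prec_m \mathcal{M}$ means that $\Sigma_m$-formulae are absolute between the two structures. In that case every $\Pi_{m+1}$-formula that has parameters in $N$ and holds in $\mathcal{M}$ also holds in $\mathcal{N}$.

The scheme of \emph{$\Gamma$-foundation} says that every nonempty $\Gamma$-definable class has an $\in$-minimal element, and \emph{$\Gamma$-induction on $\omega$} is successor induction on the natural numbers for formulae in $\Gamma$. Parameters are allowed in all schemes. We use the following theories:
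\begin{itemize}
\item $\Mm$ has the axioms of extensionality, emptyset, pair, union, infinity, transitive containment, $\Delta_0$-separation and set foundation.
\item $\mathbf{M}$ is $\Mm$ plus powerset.
\item $\KPI$ is $\Mm$ plus $\Delta_0$-collection and $\Pi_1$-foundation.
\item $\mathrm{ZC}$ is Zermelo Set Theory, with full separation, plus the Axiom of Choice.
\end{itemize}
The next lemma collects facts from \cite[\S 2]{mck19}. They will be used without comment.

\begin{lemma} \label{Th:Basic}
Let $n \in \omega$. Over $\Mm$:
\begin{enumerate}
\item $\Pi_n$-collection implies $\Sigma_{n+1}$-collection, and likewise for the strong schemes.
\item $\Pi_n$-collection implies $\Delta_{n+1}$-separation, and that $\Sigma_{n+1}$ and $\Pi_{n+1}$ are closed under bounded quantification up to equivalence.
\item Strong $\Pi_n$-collection is equivalent to $\Pi_n$-collection plus $\Sigma_{n+1}$-separation. It follows from $\Pi_{n+1}$-collection, and it implies $\KPI$. \hfill$\square$
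\end{enumerate}
\end{lemma}

\begin{lemma} \label{Th:Axiomatisation}
(\cite[\S 2 and Lemmas 3.1, 3.2]{mck25}) The theory $\Mm$ is axiomatised by $\Pi_2$-sentences, and $\Mm+\textrm{strong }\Pi_n\coll$ is axiomatised by $\Pi_{n+3}$-sentences. \hfill$\square$
\end{lemma}

The theory $\KPI$ supports definitions by $\Sigma_1$-recursion (see \cite{bar75} and \cite[\S 2]{mck19}). In particular, ordinal arithmetic, rank, the operations $u \mapsto u^{<\omega}$ and $\beta \mapsto L_\beta$, and satisfaction in set structures are total and $\Delta_1$. There is a formula $\Sat_{\Pi_n}$ expressing truth for $\Pi_n$-formulae. It is $\Pi_n$ if $n \geq 1$ and $\Delta_1$ if $n=0$. Counting backwards from a counterexample shows that $\Sigma_m$- and $\Pi_m$-induction on $\omega$ are equivalent over $\KPI$. We need the Tarski--Vaught test in the following form, in which closure under pairs serves to code tuples.

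\begin{lemma} \label{Th:TV}
Let $\mathcal{M} \models \KPI$, and let $N \subseteq M$ be nonempty, transitive and closed under ordered pairs. Suppose that whenever $\phi(x,y)$ is $\Pi_n$, $x \in N$ and $\mathcal{M} \models \exists y\, \phi(x,y)$, there is $y \in N$ with $\mathcal{M} \models \phi(x,y)$. Then $\mathcal{N} \prec_{n+1} \mathcal{M}$. The corresponding statement about a transitive set and the universe, expressed using partial truth predicates, is provable in $\KPI$. \hfill$\square$
\end{lemma}

A theory is \emph{$\Gamma$-conservative} over another if the two prove the same $\Gamma$-sentences. If $\lambda$ is $\Sigma_m$ and $\chi$ is $\Pi_m$, then $\lambda \Rightarrow \chi$ is $\Pi_m$. So $\Pi_m$-conservativity persists when the same set of $\Sigma_m$-sentences is added to both theories. The Axiom of Choice and $V=L$ are $\Pi_2$ over $\KPI$. Hence either may be added to both sides of each conservation theorem below.

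\section{The strength of $\Pi_{n+1}$-collection} \label{Sec:Collection}

For the rest of the paper, fix $n \in \omega$ and a $\Pi_{n+1}$-formula $\pi(x,y)$ with no other free variables. Let
$$\mathbf{B}= \Mm+\forall a \exists b (\forall x \in a)(\exists y \in b)\pi(x,y),$$
$$S= \mathbf{B}+\textrm{strong }\Pi_n\coll.$$
If $\pi$ is $y=y$, then $\mathbf{B}$ is $\Mm$. If $\pi$ is $\forall z(z \subseteq x \Rightarrow z \in y)$, then $\mathbf{B}$ is $\mathbf{M}$, because $\mathcal{P}(\bigcup a)$ is a witness for every $x \in a$. These are the choices of $\pi$ that we mean when we write $\mathbf{B}=\Mm$ or $\mathbf{B}=\mathbf{M}$. In general, $\Pi_{n+1}$-collection makes the extra axiom of $\mathbf{B}$ equivalent to $\forall x \exists y\, \pi(x,y)$, which may be any $\Pi_{n+3}$-sentence.

\begin{definition} \label{Df:Closes}
We say that $b$ \emph{closes} $a$ if
\begin{itemize}
\item[(i)] $a \times a \subseteq b$,
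\item[(ii)] $(\forall e \in \omega)(\forall x \in a)(\exists y\, \Sat_{\Pi_n}(e, \langle x,y\rangle) \Rightarrow (\exists y \in b)\Sat_{\Pi_n}(e, \langle x,y \rangle))$,
\item[(iii)] $(\forall x \in a)(\exists y \in b)\pi(x,y)$.
\end{itemize}
We write $a \tri b$ if $a$ and $b$ are transitive, $a \in b$, and $b$ closes $a$.
\end{definition}

\begin{lemma} \label{Th:Triangle}
In the theory $S$, the formulae ``$b$ closes $a$'' and $a \tri b$ are $\Pi_{n+1}$. Moreover, $S$ proves:
\begin{itemize}
\item[(I)] if $a \tri b \subseteq b'$ and $b'$ is transitive, then $a \tri b'$; in particular, $\tri$ is a transitive relation,
\item[(II)] for every transitive $a$ there is $b$ with $a \tri b$.
\end{itemize}
\end{lemma}

\begin{proof}
The complexity bound follows from Lemma \ref{Th:Basic}(2), and (I) is immediate. For (II), strong $\Sigma_{n+1}$-collection on $\omega \times a$ gives a set $C$ containing the witnesses required in (ii). The extra axiom of $\mathbf{B}$ gives a set $C'$ containing those required in (iii). Let $b$ be a transitive superset of $\{a\} \cup (a \times a) \cup C \cup C'$.
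\end{proof}

The following notions will be applied both to $\tri$ and to the ordering of the ordinals.

\begin{definition}
A \emph{frame} is a pair $\langle u, r \rangle$ such that $u$ is a transitive set, $r$ is a transitive relation on $u$, and whenever $\langle a,b \rangle \in r$, the sets $a$ and $b$ are transitive and $a \in b$.

Let $\langle u,r \rangle$ be a frame in a model $\mathcal{M}$ of $\KPI$. An \emph{$r$-cut} is a transitive $N \subseteq u^*$ with the following property:
\begin{itemize}
\item[$(\ast)$] Let $s, R \in M$. If for every $x \in s^*$ there is $y \in N$ with $\mathcal{M} \models \langle x,y \rangle \in R$, then there are $a, a' \in N$ such that
$$\mathcal{M} \models \langle a,a' \rangle \in r \land (\forall x \in s)(\exists y \in a)(\langle x,y \rangle \in R).$$
\end{itemize}
\end{definition}

Taking $s=\emptyset$ shows that an $r$-cut is nonempty. In the theory $S$, if $u$ is transitive, then the restriction $\tri_u$ of $\tri$ to $u$ is a set by $\Pi_{n+1}$-separation, and $\langle u, \tri_u \rangle$ is a frame.

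\begin{lemma} \label{Th:CutIsModel}
Let $\mathcal{M} \models S$, let $u$ be a transitive set of $\mathcal{M}$, and let $N$ be a $\tri_u$-cut. Then $\mathcal{N} \prec_{n+1} \mathcal{M}$ and $\mathcal{N} \models \mathbf{B}+\Pi_{n+1}\coll$.
\end{lemma}

\begin{proof}
Let $x_0, x_1 \in N$. Apply $(\ast)$ with $s=\{x_0,x_1\}$ and $R$ the identity on $s$. This gives $a, a' \in N$ with $x_0, x_1 \in a \tri a'$. Since $a'^* \subseteq N$, Definition \ref{Df:Closes} shows that $N$ satisfies the hypotheses of Lemma \ref{Th:TV}, and that $N$ contains a $y$ with $\mathcal{M} \models \pi(x_0,y)$. Therefore $\mathcal{N} \prec_{n+1} \mathcal{M}$ and $\mathcal{N} \models \forall x \exists y\, \pi(x,y)$. By Lemma \ref{Th:Axiomatisation}, $\mathcal{N} \models \Mm$.

Now suppose that $\mathcal{N} \models (\forall x \in s)\exists y\, \phi(x,y)$, where $\phi$ is $\Pi_{n+1}$ with parameters in $N$. By $\Pi_{n+1}$-separation in $\mathcal{M}$,
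$$R=\{\langle x,y \rangle \in s \times u \mid \phi(x,y)\}$$
is a set. Since $\phi$ is absolute, $(\ast)$ applies and gives $a \in N$ with $\mathcal{N} \models (\forall x \in s)(\exists y \in a)\phi(x,y)$. So $\Pi_{n+1}$-collection holds in $\mathcal{N}$, and with it the extra axiom of $\mathbf{B}$.
\end{proof}

\begin{theorem} \label{Th:BaseConservation}
The theory $\mathbf{B}+\Pi_{n+1}\coll$ is $\Pi_{n+3}$-conservative over $\mathbf{B}+\textrm{strong }\Pi_n\coll$.
\end{theorem}

\begin{proof}
The first theory contains the second. Let $\psi(x)$ be a $\Pi_{n+2}$-formula such that $S+\exists x\, \psi(x)$ is consistent. We must find a model of $\mathbf{B}+\Pi_{n+1}\coll+\exists x\, \psi(x)$.

By Lemma \ref{Th:Triangle}(II), for each standard $j$ the theory $S$ proves that every set belongs to the first term of a $\tri$-increasing sequence of length $j+1$. By compactness there are $\mathcal{M} \models S$, a nonstandard natural number $c$ of $\mathcal{M}$, and $d, f \in M$ such that $\mathcal{M}$ satisfies
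$$\psi(d) \land d \in f(0) \land (\forall i<c)(f(i) \tri f(i+1)).$$
Let $u=f(c)$, and let $N$ be the union of the $f(i)^*$ for standard $i$. Then $N \subseteq u^*$ is transitive. If $s$ and $R$ satisfy the hypothesis of $(\ast)$, then
$$(\forall x \in s)(\exists y \in f(i))(\langle x,y \rangle \in R)$$
holds for all nonstandard $i \leq c$. So the least $i$ for which it holds is standard, and $f(i), f(i+1)$ witness $(\ast)$. Thus $N$ is a $\tri_u$-cut. By Lemma \ref{Th:CutIsModel}, $\mathcal{N} \models \mathbf{B}+\Pi_{n+1}\coll+\psi(d)$.
\end{proof}

The class $\Pi_{n+3}$ is optimal. To see this we use the method of definable elements of Paris and Kirby \cite{pk78}, which is applied to set theory in a similar way in \cite{el26}.

\begin{theorem} \label{Th:Optimal}
Assume that $\mathrm{ZF}$ is consistent. There is a $\Sigma_{n+3}$-sentence that is provable in $\Mm+\Pi_{n+1}\coll$ but does not follow from the $\Pi_{n+3}$-theorems of $\mathrm{ZFC}+V=L$.
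\end{theorem}

\begin{proof}
Consider the statement that $x$ is the first coordinate of the $<_L$-least pair $z$ with $\Sat_{\Pi_{n+1}}(e,z)$. In $\mathrm{ZFC}+V=L$ it is equivalent to a formula $H(e,x)$ of the form $\exists v\, H_0(e,x,v)$, where $H_0$ is $\Pi_{n+1}$. Let $\chi$ be the conjunction of the following:
\begin{itemize}
\item[(i)] $\mathcal{P}(\omega)$ exists,
\item[(ii)] for each $e \in \omega$ there is at most one $x$ with $H(e,x)$,
\item[(iii)] for each $x \subseteq \omega$ there is $e \in \omega$ with $H(e,x)$.
\end{itemize}
These are $\Sigma_2$, $\Pi_{n+2}$ and $\Pi_{n+3}$ respectively, so $\neg\chi$ is $\Sigma_{n+3}$.

Work in $\Mm+\Pi_{n+1}\coll+\chi$. Collection gives $C$ such that for every $x \subseteq \omega$ there are $e \in \omega$ and $v \in C$ with $H_0(e,x,v)$. By $\Pi_{n+1}$-separation,
$$\{\langle e,x \rangle \in \omega \times \mathcal{P}(\omega) \mid (\exists v \in C)H_0(e,x,v)\}$$
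is a set. It is a partial function from $\omega$ onto $\mathcal{P}(\omega)$, contrary to Cantor's theorem. So $\Mm+\Pi_{n+1}\coll$ proves $\neg\chi$.

Now let $\mathcal{M} \models \mathrm{ZFC}+V=L$, and let $D$ be the set of $x \in M$ such that $\mathcal{M} \models H(e,x)$ for some standard $e$. Parameters from $D$ can be eliminated from a $\Sigma_{n+2}$-formula by using $H$. Therefore every nonempty class that is $\Sigma_{n+2}$-definable in $\mathcal{M}$ from such parameters meets $D$, and $\mathcal{D} \prec_{n+2} \mathcal{M}$. It follows that $\mathcal{D}$ satisfies every $\Pi_{n+3}$-sentence true in $\mathcal{M}$, including (i) and (ii). It satisfies (iii) by the definition of $D$ and the absoluteness of $H$. So $\mathcal{D} \models \chi$.
\end{proof}

By Lemma \ref{Th:Axiomatisation}, Theorem \ref{Th:BaseConservation} therefore fails for $\Sigma_{n+3}$-sentences when $\mathbf{B}$ is $\Mm$ or $\mathbf{M}$, even if choice or $V=L$ is added.

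\section{Iterating strong collection} \label{Sec:Iteration}

One would like to express the iteration of strong collection by asking for long $\tri$-increasing sequences. Without dependent choice this asks too much (Remark \ref{Rm:FGK}), so we use a notion of largeness that refers only to finite sequences. For a relation $s$, an \emph{$s$-chain of length $m$} from $a$ to $b$ is a sequence $\langle c_0, \ldots, c_m \rangle$ with $c_0=a$, $c_m=b$ and $\langle c_i, c_{i+1} \rangle \in s$ for all $i<m$.

\begin{definition} \label{Df:Derived}
($\KPI$) Let $\langle u,r \rangle$ be a frame. By recursion on the ordinal $\gamma$, let $r_\gamma$ be the set of $\langle a,b \rangle \in r$ such that for all $\delta<\gamma$ and all $m$ with $0<m<\omega$, there is an $r_\delta$-chain of length $m$ from $a$ to $b$.
\end{definition}

This is a $\Sigma_1$-recursion, since all the chains belong to $u^{<\omega}$. Note that $r_0=r$, and that $r_\gamma \subseteq r_\delta$ when $\delta \leq \gamma$.

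\begin{lemma} \label{Th:LongSequences}
($\KPI$) Let $\langle u,r \rangle$ be a frame, and let $\langle c_\xi \mid \xi \leq \lambda \rangle$ be such that $\langle c_\xi, c_\eta \rangle \in r$ whenever $\xi<\eta \leq \lambda$. If $\xi+\omega^\gamma \leq \eta \leq \lambda$, then $\langle c_\xi, c_\eta \rangle \in r_\gamma$.
\end{lemma}

\begin{proof}
Use induction on $\gamma$. For $\delta<\gamma$ and $m>0$, the terms $c_{\xi+\omega^\delta \cdot i}$ with $i<m$, followed by $c_\eta$, form an $r_\delta$-chain of length $m$.
\end{proof}

\begin{definition}
($S$) We write $a \tri_\gamma b$ if $\langle a,b \rangle \in r_\gamma$, where $r$ is the restriction of $\tri$ to a transitive set $u$ with $a, b \in u$. The formula $\It(\gamma)$ says that for every transitive $a$ there is $b$ with $a \tri_\gamma b$.
\end{definition}

All terms of a chain ending at $b$ lie in $b \cup \{b\}$. So an induction on $\gamma$ shows that enlarging $u$ does not affect the definition, and hence that the choice of $u$ is irrelevant. The statement that $r$ is the restriction of $\tri$ to $u$ is a conjunction of a $\Sigma_{n+1}$-formula and a $\Pi_{n+1}$-formula. We may quantify over $u$ and $r$ either existentially or universally. Therefore, in $S$, the formula $a \tri_\gamma b$ is $\Delta_{n+2}$ and $\It(\gamma)$ is $\Pi_{n+3}$. Lemma \ref{Th:Triangle}(I) and another induction on $\gamma$ give
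\begin{equation} \label{eq:Monotone}
\textrm{if } a \tri_\gamma b \subseteq b' \textrm{ and } b' \textrm{ is transitive, then } a \tri_\gamma b'.
\end{equation}

Define $e_0(\xi)=\xi$ and $e_{i+1}(\xi)=\omega^{e_i(\xi)}$, so that $\tau_k=e_k(1)$. For $k \geq 1$, the ordinals $e_{k-1}(j)$ with $j \in \omega$ are cofinal in $\tau_k$. An ordinal below $\varepsilon_0$ that occurs in an axiom is understood to be named by its Cantor normal form.

\begin{definition}
For $k \in \omega$, let
$$T_k= \mathbf{B}+\Pi_{n+1}\coll+\Sigma_{n+k+1}\ind,$$
$$U_k= S+\{\It(\gamma) \mid \gamma<\tau_k\}.$$
Let $T_\infty=\bigcup_{k \in \omega} T_k$ and $U_\infty=\bigcup_{k \in \omega} U_k$.
\end{definition}

Since $S$ proves $\Sigma_{n+1}$-separation and $\It(0)$, the theories $T_0$ and $U_0$ are those of Theorem \ref{Th:BaseConservation}. For $k \geq 1$, the theory $U_k$ is axiomatised over $S$ by the sentences $\It(e_{k-1}(j))$.

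A formula $\phi(\gamma)$ is \emph{progressive} if, for every ordinal $\gamma$, $(\forall \delta<\gamma)\phi(\delta)$ implies $\phi(\gamma)$.

\begin{lemma} \label{Th:Progressive}
The theory $T_1$ proves that $\It$ is progressive.
\end{lemma}

\begin{proof}
Work in $T_1$. Assume $\It(\delta)$ for all $\delta<\gamma$, and let $a$ be transitive. For each $\delta<\gamma$, $\Sigma_{n+2}$-induction on $m$ shows that there are $\tri_\delta$-chains of every finite length $m$ starting at $a$. By $\Sigma_{n+2}$-collection on $\gamma \times \omega$, some set $C$ contains such a chain for each $\delta$ and $m$. Choose $b_0$ with $a \tri b_0$, and let $b$ be a transitive superset of $b_0 \cup C$. Then $a \tri b$. The last term of each of the collected chains is a subset of $b$, so by (\ref{eq:Monotone}) it can be replaced by $b$ when $m>0$. Hence $a \tri_\gamma b$.
\end{proof}

The next lemma is Gentzen's \cite{gen43}. We include the proof in order to count quantifiers.

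\begin{lemma} \label{Th:Gentzen}
Let $m \geq 2$, let $i, j \in \omega$, and let $\phi$ be a $\Pi_m$-formula. The theory $\KPI+\Sigma_{m+i-1}\ind$ proves that if $\phi$ is progressive, then $\phi(e_i(j))$ holds.
\end{lemma}

\begin{proof}
We use external induction on $i$, for all $m$ at once. The case $i=0$ is clear because $j$ is standard. For the step from $i$ to $i+1$, work with $\Sigma_{m+i}$-induction on $\omega$ and assume that $\phi$ is progressive. Let $\phi'(\gamma)$ be the $\Pi_{m+1}$-formula
$$\forall \beta\big((\forall \xi<\beta)\phi(\xi) \Rightarrow (\forall \xi<\beta+\omega^\gamma)\phi(\xi)\big).$$
The progressiveness of $\phi$ gives $\phi'(0)$. Suppose that $\gamma>0$, that $\phi'(\delta)$ holds for all $\delta<\gamma$, and that $\phi$ holds below $\beta$. For each $\delta<\gamma$, $\Pi_m$-induction on $l \in \omega$ shows that $\phi$ holds below $\beta+\omega^\delta \cdot l$. These ordinals have supremum $\beta+\omega^\gamma$. So $\phi'$ is progressive, and the induction hypothesis gives $\phi'(e_i(j))$. Taking $\beta=0$, we see that $\phi$ holds below $e_{i+1}(j)$, and therefore at $e_{i+1}(j)$.
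\end{proof}

Lemma \ref{Th:Progressive}, and Lemma \ref{Th:Gentzen} with $m=n+3$ and $i=k-1$, yield:

\begin{theorem} \label{Th:LowerBound}
For all $k \geq 1$, the theory $T_k$ proves every axiom of $U_k$. \hfill$\square$
\end{theorem}

\begin{remark} \label{Rm:FGK}
Theorem \ref{Th:LowerBound} would be false if $\It(1)$ asked for infinite $\tri$-increasing sequences. The union of such a sequence is a transitive $\Sigma_{n+1}$-elementary submodel of the universe. Friedman, Gitman and Kanovei \cite[Theorem 11.2]{fgk19} construct a model of $\Mm$ with full separation and collection in which the reflection principle fails. For all large $n$, some set in their model belongs to no such submodel.
\end{remark}

\section{The strength of $\Pi_{n+1}$-collection with induction on $\omega$} \label{Sec:Induction}

We now show that $T_k$ proves no more $\Pi_{n+3}$-sentences than $U_k$. Starting from the standard cut of a nonstandard model, we pass through cuts in successively larger ordinals. Each one satisfies one more level of induction than the one before, and the last is used to build a $\tri_u$-cut. In the following definitions $\mathcal{M}$ is a model of $\KPI$.

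\begin{definition}
A \emph{gap} of $\mathcal{M}$ is a proper initial segment $K$ of the ordinals of $\mathcal{M}$ that is not of the form $\beta^*$ for an ordinal $\beta$ of $\mathcal{M}$.
\end{definition}

\begin{lemma} \label{Th:Gaps}
Let $K$ be a gap of $\mathcal{M}$, and let $\alpha \notin K$ be an ordinal of $\mathcal{M}$.
\begin{itemize}
\item[(I)] There is an ordinal $\delta<\alpha$ with $\delta \notin K$.
\item[(II)] (Overspill) If a $\Delta_0$-formula $\theta(\xi)$ with parameters holds for all $\xi \in K$, then it holds for some $\xi \leq \alpha$ with $\xi \notin K$.
\end{itemize}
Moreover, if $\lambda$ is an ordinal of $\mathcal{M}$ and $r$ is the order on $\lambda+1$, then every $r$-cut is a gap.
\end{lemma}

\begin{proof}
If (I) fails, then $K=\alpha^*$. If (II) fails, then $K$ is the extension of the set $\{\xi \leq \alpha \mid \theta(\xi)\}$, which is then an ordinal. Finally, an $r$-cut $N$ is a proper initial segment of the ordinals. If $N=\beta^*$, then $(\ast)$ applied to the identity on $\beta$ gives $a \in \beta$ with $\beta \subseteq a$, which is impossible.
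\end{proof}

\begin{definition}
Let $N \subseteq M$ be nonempty. The classes $\Sigma_0[N]$ and $\Pi_0[N]$ consist of the $\Delta_0$-formulae with parameters from $M$. A $\Sigma_{j+1}[N]$-formula has the form
$$(\exists \vec{z} \in \vec{t}\,)(\exists \vec{y} \in N)\psi,$$
where $\vec{t}$ are parameters from $M$ and $\psi$ is $\Pi_j[N]$. Either block may be empty. The $\Pi_{j+1}[N]$-formulae are the negations of these. All such formulae are evaluated in $\mathcal{M}$ with a predicate for $N$.

We say that $N$ is \emph{$j$-inductive} if, whenever $\phi(x)$ is $\Sigma_j[N]$, $m$ is a natural number of $\mathcal{M}$, $\phi(0)$ is false and $\phi(m)$ is true, there is $x<m$ such that $\phi(x)$ is false and $\phi(x+1)$ is true.
\end{definition}

The usual prenex operations show that, up to equivalence, these classes are closed under conjunction and disjunction, and that $\Sigma_j[N]$ is closed under $\exists z \in t$. Both classes at level $j$ are contained in both classes at level $j+1$. Every $N$ is $0$-inductive. If $N$ is $j$-inductive, then the same property holds for $\Pi_j[N]$-formulae, as one sees by substituting $m-x$ for $x$ in the negation.

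\begin{theorem} \label{Th:Forcing}
Let $\mathcal{M}$ be a countable model of $\KPI$. Let $K$ be a $j$-inductive gap of $\mathcal{M}$, and let $\alpha \notin K$ be an ordinal of $\mathcal{M}$. Suppose that, in $\mathcal{M}$, $\langle u,r \rangle$ is a frame and $\langle a_0,b_0 \rangle \in r_\alpha$. Then there is a $(j+1)$-inductive $r$-cut $N$ with $a_0^* \subseteq N \subseteq b_0^*$.
\end{theorem}

\begin{proof}
The sequence $\langle r_\xi \mid \xi \leq \alpha \rangle$ is an element of $M$, and we use it as a parameter. For $p \in r$ write $p=\langle a_p,b_p \rangle$, and put $q \leq p$ if $a_p \subseteq a_q$ and $b_q \subseteq b_p$. Call $p \in r$ a \emph{condition} if
\begin{equation} \label{eq:Condition}
(\forall \xi \in K)(p \in r_\xi).
\end{equation}
By overspill, this is equivalent to saying that $p \in r_\gamma$ for some $\gamma \leq \alpha$ outside $K$. In particular, $\langle a_0,b_0 \rangle$ is a condition. Lemma \ref{Th:Gaps}(I) and Definition \ref{Df:Derived} give the following property.

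\medskip
\noindent{\bf Splitting:} If $p$ is a condition and $m>0$ is a natural number of $\mathcal{M}$, then there is a sequence $\langle c_0, \ldots, c_m \rangle \in M$ from $a_p$ to $b_p$ such that each $\langle c_i,c_{i+1} \rangle$ is a condition below $p$.

\medskip
We next define forcing for $\Sigma_i[N]$-formulae with $i \geq 1$, and for their negations. For now $N$ is just a predicate symbol. Each formula is taken together with its division into blocks, and with values from $M$ for its free variables.

If $\phi$ is $\Sigma_1[N]$, let $\phi^c$ be the $\Delta_0$-formula obtained by replacing $N$ by $c$. Define
$$p \Vdash \phi \ \textrm{ iff } \ \phi^{a_p}, \qquad\qquad p \Vdash \neg\phi \ \textrm{ iff } \ \neg\phi^{b_p}.$$
If $\phi$ is $(\exists \vec{z} \in \vec{t}\,)(\exists \vec{y} \in N)\neg\psi$, where $\psi$ is $\Sigma_i[N]$ and $i \geq 1$, define
$$p \Vdash \phi \ \textrm{ iff } \ (\exists \vec{z} \in \vec{t}\,)(\exists \vec{y} \in a_p)(p \Vdash \neg\psi),$$
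$$p \Vdash \neg\phi \ \textrm{ iff no condition } q \leq p \textrm{ forces } \phi.$$
Whatever a condition forces is also forced by all conditions below it.

\medskip
\noindent{\bf Claim 1:} Let $i \geq 1$ and let $\phi(\vec{x})$ be $\Sigma_{i+1}[N]$. There is a formula $E_\phi(p,\vec{x})$ expressing that some condition $q \leq p$ forces $\phi(\vec{x})$, such that $E_\phi$ is $\Pi_1[K]$ if $i=1$, and $\Sigma_i[K]$ if $i \geq 2$.

\medskip
Write $\phi$ as $(\exists \vec{z} \in \vec{t}\,)(\exists \vec{y} \in N)\neg\psi$. If $i=1$, let $E_\phi$ be
$$(\forall \xi \in K)(\exists q \in r)\big(q \leq p \land q \in r_\xi \land (\exists \vec{z} \in \vec{t}\,)(\exists \vec{y} \in a_q)\neg\psi^{b_q}\big).$$
If a condition $q \leq p$ forces $\phi$, then $q$ is a witness for every $\xi \in K$. Conversely, the part following $(\forall \xi \in K)$ is $\Delta_0$. So if $E_\phi$ holds, then overspill gives a witness $q$ for some $\xi \notin K$, and this $q$ is a condition that forces $\phi$. This is the step at which one level of complexity is saved.

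If $i \geq 2$, let $E_\phi$ be
$$(\exists q \in r)(\exists \vec{z} \in \vec{t}\,)(\exists \vec{y} \in u)\big(q \leq p \land \vec{y} \in a_q \land (\forall \xi \in K)(q \in r_\xi) \land \neg E_\psi(q,\vec{x},\vec{z},\vec{y})\big).$$
This has the required meaning by (\ref{eq:Condition}) and the definition of forcing. For $i=2$, the part in parentheses is a conjunction of $\Pi_1[K]$- and $\Sigma_1[K]$-formulae. For $i>2$, it is $\Pi_{i-1}[K]$ by induction. In both cases $E_\phi$ is $\Sigma_i[K]$. This proves Claim 1.

\medskip
\noindent{\bf Claim 2:} Each of the following sets of conditions is dense.
\begin{itemize}
\item[(A)] For $\phi$ in $\Sigma_i[N]$, where $1 \leq i \leq j+1$: the set of $q$ that force $\phi$ or force $\neg\phi$.
\item[(B)] For $s, R \in M$: the set of $q$ such that either
$$(\exists x \in s)(\forall y \in b_q)(\langle x,y \rangle \notin R),$$
or there are $a, a' \in a_q$ with $\langle a,a' \rangle \in r$ and $(\forall x \in s)(\exists y \in a)(\langle x,y \rangle \in R)$.
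\item[(C)] For $\phi(x)$ in $\Sigma_{j+1}[N]$ and a natural number $m$ of $\mathcal{M}$: the set of $q$ such that $q \Vdash \phi(0)$, or $q \Vdash \neg\phi(m)$, or for some $x<m$ both $q \Vdash \neg\phi(x)$ and $q \Vdash \phi(x+1)$.
\end{itemize}

Let $p$ be a condition. For $i \geq 2$, (A) is immediate from the definition. For $i=1$, split $p$ as $\langle c_0,c_1,c_2 \rangle$. If $\phi^{c_1}$ holds, then $\langle c_1,c_2 \rangle \Vdash \phi$. Otherwise $\langle c_0,c_1 \rangle \Vdash \neg\phi$.

For (B), split $p$ as $\langle c_0, \ldots, c_4 \rangle$. If $(\forall x \in s)(\exists y \in c_1)(\langle x,y \rangle \in R)$, take $q=\langle c_3,c_4 \rangle$, with $a=c_1$ and $a'=c_2$. Otherwise take $q=\langle c_0,c_1 \rangle$.

For (C), suppose first that $j=0$. Split $p$ as $\langle c_0, \ldots, c_{m+2} \rangle$. Inside $\mathcal{M}$, the sets
$$A_i=\{x \leq m \mid \phi^{c_i}(x)\}$$
form a nondecreasing sequence of $m+3$ subsets of $m+1$. So $A_i=A_{i+1}$ for some $i$. The condition $q=\langle c_i,c_{i+1} \rangle$ forces $\phi(x)$ for $x \in A_i$, and forces $\neg\phi(x)$ for all other $x \leq m$. Since $A_i$ is a set of $\mathcal{M}$, one of the three alternatives in (C) holds for $q$.

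Now suppose that $j \geq 1$. If $E_\phi(p,0)$ holds, then some condition below $p$ forces $\phi(0)$. If $E_\phi(p,m)$ fails, then $p \Vdash \neg\phi(m)$. In the remaining case we use Claim 1 and the fact that $K$ is $j$-inductive. They give $x<m$ such that $E_\phi(p,x)$ fails and $E_\phi(p,x+1)$ holds. Thus $p \Vdash \neg\phi(x)$, and some condition $q \leq p$ forces $\phi(x+1)$. This $q$ is as required, and Claim 2 is proved.

\medskip
There are only countably many of these dense sets. Let $G$ be a descending $\omega$-sequence of conditions that starts at $\langle a_0,b_0 \rangle$ and meets all of them. Put
$$N=\bigcup_{p \in G} a_p^*.$$
Then $N$ is transitive, and $a_p^* \subseteq N \subseteq b_p^*$ for all $p \in G$. If $s$ and $R$ satisfy the hypothesis of $(\ast)$, then no member of $G$ satisfies the first alternative in (B). So some member satisfies the second. Therefore $N$ is an $r$-cut.

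We check, by induction on $i \leq j+1$, that a $\Sigma_i[N]$-formula $\phi$ is true if a member of $G$ forces $\phi$, and false if a member of $G$ forces $\neg\phi$. For $i=1$ this follows from $a_p^* \subseteq N \subseteq b_p^*$. Let $\phi$ be $(\exists \vec{z} \in \vec{t}\,)(\exists \vec{y} \in N)\neg\psi$, where the assertion is known for $\psi$. If a member of $G$ forces $\phi$, then $\phi$ is true by the induction hypothesis. Conversely, suppose that $\phi$ is true, with witnesses $\vec{z}$ and $\vec{y}$. By (A) and the induction hypothesis, a member of $G$ forces $\neg\psi$ at these witnesses. All sufficiently late $q \in G$ also have $\vec{y} \in a_q$, and so they force $\phi$. Hence no member of $G$ forces $\neg\phi$.

Finally, let $\phi(x)$ be $\Sigma_{j+1}[N]$, with $\phi(0)$ false and $\phi(m)$ true. A member of $G$ that lies in the set (C) must satisfy the third alternative. So there is $x<m$ with $\phi(x)$ false and $\phi(x+1)$ true, and $N$ is $(j+1)$-inductive.
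\end{proof}

\begin{theorem} \label{Th:Main}
For all $k \in \omega$, the theory $\mathbf{B}+\Pi_{n+1}\coll+\Sigma_{n+k+1}\ind$ is $\Pi_{n+3}$-conservative over
$$\mathbf{B}+\textrm{strong }\Pi_n\coll+\{\It(\gamma) \mid \gamma<\tau_k\}.$$
\end{theorem}

\begin{proof}
By Theorem \ref{Th:BaseConservation} we may assume that $k \geq 1$. By Theorem \ref{Th:LowerBound}, $T_k$ contains $U_k$. Let $\psi(x)$ be a $\Pi_{n+2}$-formula such that $U_k+\exists x\, \psi(x)$ is consistent. Since $U_k$ proves $\It(e_{k-1}(j))$ for every standard $j$, compactness gives a countable $\mathcal{M} \models S$, a nonstandard natural number $c$ of $\mathcal{M}$, and $a, b, d \in M$ such that
$$\mathcal{M} \models \psi(d) \land d \in a \land a \tri_{e_{k-1}(c)} b.$$

For each $i<k$ we construct an $i$-inductive gap $K_i$ with $e_i(c) \notin K_i$. Let $K_0$ consist of the standard natural numbers. Given $K_i$, let $\lambda=e_{i+1}(c)$ and let $r$ be the order on $\lambda+1$. By Lemma \ref{Th:LongSequences}, $\langle 0,\lambda \rangle \in r_{e_i(c)}$. Theorem \ref{Th:Forcing} gives an $(i+1)$-inductive $r$-cut $K_{i+1} \subseteq \lambda^*$. It is a gap by Lemma \ref{Th:Gaps}.

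Now let $u$ be a transitive set of $\mathcal{M}$ with $b \in u$. Apply Theorem \ref{Th:Forcing} to the gap $K_{k-1}$, the ordinal $e_{k-1}(c)$, the frame $\langle u,\tri_u \rangle$ and the pair $\langle a,b \rangle$. We obtain a $k$-inductive $\tri_u$-cut $N$ with $d \in N$. By Lemma \ref{Th:CutIsModel}, $\mathcal{N} \prec_{n+1} \mathcal{M}$ and
$$\mathcal{N} \models \mathbf{B}+\Pi_{n+1}\coll+\psi(d).$$

It remains to verify induction. The models $\mathcal{N}$ and $\mathcal{M}$ have the same natural numbers. A $\Sigma_{n+k+1}$-formula $\phi$ consists of $k$ alternating blocks of quantifiers, the first existential, followed by a formula $\theta$ that is $\Sigma_{n+1}$ or $\Pi_{n+1}$. The formula $\theta$ is absolute between $\mathcal{N}$ and $\mathcal{M}$, and the tuples from $u$ that satisfy it form a set in $\mathcal{M}$. Replace $\theta$ by membership in this set, and restrict the $k$ blocks to $N$. The result is a $\Sigma_k[N]$-formula that is equivalent, on $N$, to $\mathcal{N} \models \phi$. Since $N$ is $k$-inductive, $\mathcal{N}$ satisfies induction on $\omega$ for $\phi$ and for $\neg\phi$. So $\mathcal{N} \models T_k+\exists x\, \psi(x)$.
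\end{proof}

\begin{corollary} \label{Th:FullInduction}
The theory $\mathbf{B}+\Pi_{n+1}\coll$ with full induction on $\omega$ is $\Pi_{n+3}$-conservative over $\mathbf{B}+\textrm{strong }\Pi_n\coll+\{\It(\gamma) \mid \gamma<\varepsilon_0\}$. \hfill$\square$
\end{corollary}

By Lemma \ref{Th:Axiomatisation}, each $U_k$ is axiomatised by $\Pi_{n+3}$-sentences. So, for $k \leq \infty$, $U_k$ axiomatises exactly the $\Pi_{n+3}$-consequences of $T_k$. When $\mathbf{B}$ is $\Mm$ or $\mathbf{M}$, Theorem \ref{Th:Optimal} shows that none of these conservation results extends to $\Sigma_{n+3}$-sentences.

\begin{remark} \label{Rm:Formalisation}
The model constructions above use only the completeness theorem for countable languages, satisfaction in countable structures, and recursions of length $\omega$ on such data. They can therefore be carried out in $\KPI$. In particular, for each $k$, $\KPI$ proves that if $U_k$ is consistent then so is $T_k$, and likewise with $V=L$ added to both.
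\end{remark}

\section{Correct ordinals and transitive models} \label{Sec:Correct}

We now give the theories $U_k$ a more familiar form in two settings considered in \cite{mck19}:
\begin{itemize}
\item[(V)] $n \geq 1$, $\mathbf{B}=\mathbf{M}$, and $W_\beta$ denotes $V_\beta$.
\item[(L)] $n \geq 0$, $\mathbf{B}$ is $\Mm$ or $\mathbf{M}$, the axiom $V=L$ is added to $S$, $T_k$ and $U_k$, and $W_\beta$ denotes $L_\beta$.
\end{itemize}
Except in Theorem \ref{Th:TransitiveModels}, we assume that one of these applies. In both, $S$ proves that $\beta \mapsto W_\beta$ is a total $\Delta_{n+1}$ function whose values exhaust the universe. For (V), totality is shown in \cite[\S 2]{mck19}, and $x=V_\beta$ is $\Pi_1$ because rank is $\Delta_1$.

\begin{definition}
An ordinal $\delta>0$ is \emph{correct} if $W_\delta$ closes $W_\delta$. The formula $\Cor(\alpha)$ says that above every ordinal there is an increasing sequence of correct ordinals of length $\alpha$.
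\end{definition}

By Lemma \ref{Th:TV}, $\delta$ is correct exactly when $W_\delta \prec_{n+1} V$ and, if $\mathbf{B}=\mathbf{M}$, $W_\delta$ is closed under powerset. In setting (V) this just says that $V_\delta \prec_{n+1} V$. Correctness is $\Pi_{n+1}$, so $\Cor(\alpha)$ is $\Pi_{n+3}$. If $\delta$ is correct and $a \in W_\delta$ is transitive, then $a \tri W_\delta$.

We shall use the fact that $T_1$ can iterate a total $\Sigma_{n+2}$-definable function $F$ on the ordinals $\omega$ times. Indeed, the finite initial segments of $\langle F^i(\beta) \mid i \in \omega \rangle$ exist by $\Sigma_{n+2}$-induction and are unique. The whole sequence is then a set by $\Sigma_{n+2}$-collection and $\Delta_{n+2}$-separation.

\begin{lemma} \label{Th:CorProgressive}
The theory $T_1$ proves that $\Cor(\omega^\gamma)$ is progressive in $\gamma$.
\end{lemma}

\begin{proof}
Work in $T_1$. By Lemma \ref{Th:Triangle}, for each $\beta$ there is a least ordinal $F(\beta)$ with $W_\beta \tri W_{F(\beta)}$. The function $F$ is $\Sigma_{n+2}$, and $\sup_i F^i(\beta)$ is a correct ordinal above $\beta$. So $\Cor(1)$ holds.

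Let $\gamma>0$, assume $\Cor(\omega^\delta)$ for all $\delta<\gamma$, and fix $\beta$. For each $\delta<\gamma$, $\Sigma_{n+2}$-induction on $m \in \omega$ gives increasing sequences of correct ordinals above $\beta$ of length $\omega^\delta \cdot m$. By collection, we can find such sequences for all $\delta$ and $m$ below a single ordinal $\lambda$. The correct ordinals between $\beta$ and $\lambda$ form a set, whose order type is therefore at least $\omega^\gamma$.
\end{proof}

\begin{theorem} \label{Th:CorrectOrdinals}
Let $k \geq 1$. Then $U_k$ is the same theory as $S+\{\Cor(\alpha) \mid \alpha<\tau_{k+1}\}$. Hence $T_k$ is $\Pi_{n+3}$-conservative over this theory, and $T_\infty$ is $\Pi_{n+3}$-conservative over $S+\{\Cor(\alpha) \mid \alpha<\varepsilon_0\}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{Th:CorProgressive} and \ref{Th:Gentzen}, $T_k$ proves $\Cor(e_k(j))$ for each $j \in \omega$. These sentences are $\Pi_{n+3}$, so by Theorem \ref{Th:Main} they are provable in $U_k$. The ordinals $e_k(j)$ are cofinal in $\tau_{k+1}$.

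Conversely, let $\gamma<\tau_k$, so that $\omega^\gamma+1<\tau_{k+1}$. Work in $S+\Cor(\omega^\gamma+1)$ and let $a$ be transitive. Choose an increasing sequence $\langle \delta_\xi \mid \xi \leq \omega^\gamma \rangle$ of correct ordinals with $a \in W_{\delta_0}$. Put $c_0=a$, and $c_\xi=W_{\delta_\xi}$ for $\xi>0$. This sequence is $\tri$-increasing, so $a \tri_\gamma c_{\omega^\gamma}$ by Lemma \ref{Th:LongSequences}. Thus $\It(\gamma)$ holds.
\end{proof}

\begin{lemma} \label{Th:LimitIsModel}
Let $k \in \omega$. The theory $S$ proves that if $\delta$ is the supremum of an increasing sequence of correct ordinals of length $\tau_{k+1}$, then $W_\delta$ satisfies $U_k$ and full foundation. If $\mathbf{B}=\mathbf{M}$, then $W_\delta$ also satisfies full separation.
\end{lemma}

\begin{proof}
Work in $S$, and let $\langle \delta_\xi \mid \xi<\tau_{k+1} \rangle$ be the sequence. The ordinal $\delta$ is a correct limit ordinal above $\omega$. So $W_\delta \prec_{n+1} V$, and $W_\delta$ satisfies $\Mm$, as well as $V=L$ in setting (L). It satisfies full foundation because its definable subclasses are sets.

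The parameters of any instance of strong $\Pi_n$-collection, or of the extra axiom of $\mathbf{B}$, lie in some $W_{\delta_\xi}$. Since $\delta_\xi$ is correct, $W_{\delta_\xi}$ is a collecting set for that instance, and it belongs to $W_\delta$. So $W_\delta \models S$.

Let $\gamma<\tau_k$ and let $a \in W_{\delta_\xi}$ be transitive. Then $\eta=\xi+\omega^\gamma<\tau_{k+1}$. As in the previous proof, Lemma \ref{Th:LongSequences} gives $a \tri_\gamma W_{\delta_\eta}$. This is a $\Pi_{n+2}$ statement, so it holds in $W_\delta$. Therefore $W_\delta \models \It(\gamma)$. Finally, if $\mathbf{B}=\mathbf{M}$, then every subset of an element of $W_\delta$ belongs to $W_\delta$, which gives full separation.
\end{proof}

\begin{corollary} \label{Th:Sharp}
Let $k \geq 1$. If $T_k$ is consistent, then it does not prove that there is an increasing sequence of correct ordinals of length $\tau_{k+1}$. The same holds for $T_\infty$ and $\varepsilon_0$.
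\end{corollary}

\begin{proof}
Otherwise $T_k$ would prove its own consistency, by Lemma \ref{Th:LimitIsModel} and Remark \ref{Rm:Formalisation}. The second statement follows because a proof in $T_\infty$ is a proof in some $T_k$.
\end{proof}

The next theorem does not assume (V) or (L). Its case $k=0$ extends \cite[Theorem 4.4]{mck19} to $n=0$, and removes the hypothesis $V=L$ from \cite[Theorem 5.4]{mck19}.

\begin{theorem} \label{Th:TransitiveModels}
Let $n, k \in \omega$, and let $\mathbf{B}$ be $\Mm$ or $\mathbf{M}$. The theory $\mathbf{B}+\Pi_{n+1}\coll+\Sigma_{n+k+2}\ind$ proves that
\begin{itemize}
\item[(I)] there is a transitive model of $U_k+V=L$ and full foundation, which also satisfies $\mathrm{ZC}$ if $\mathbf{B}=\mathbf{M}$,
\item[(II)] $\mathbf{B}+V=L+\Pi_{n+1}\coll+\Sigma_{n+k+1}\ind$ is consistent.
\end{itemize}
\end{theorem}

\begin{proof}
Work in $T_{k+1}$. We first check that $T_{k+1}$ holds in $L$. As usual, $L$ satisfies $\KPI$, $V=L$ and choice. Since $x \in L$ is $\Sigma_1$, relativisation to $L$ preserves the classes $\Sigma_m$ and $\Pi_m$ for $m \geq 1$. So the induction axioms hold in $L$. If $\phi$ is $\Pi_{n+1}$ and $(\forall x \in w)(\exists y \in L)\phi^L(x,y)$, then $\Sigma_{n+2}$-collection gives an $L_\beta$ containing a witness for each $x \in w$. So $\Pi_{n+1}$-collection holds in $L$. If $\mathbf{B}=\mathbf{M}$ and $x \in L$, then strong $\Sigma_1$-collection on $\mathcal{P}(x)$ gives an $L_\beta$ containing all constructible subsets of $x$. So powerset holds in $L$.

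We can now argue inside $L$, in setting (L). By Theorem \ref{Th:CorrectOrdinals} applied to $k+1$, $\Cor(\tau_{k+1})$ holds. Lemma \ref{Th:LimitIsModel} gives the model required in (I), and satisfaction in this model is absolute. Statement (II) follows from (I) and Remark \ref{Rm:Formalisation}.
\end{proof}

We finish with foundation. McKenzie \cite{mck24} shows that adding $\Pi_{n+2}$-foundation to $\mathbf{M}+\Pi_{n+1}\coll$ gives $\Sigma_{n+2}$-separation, and hence strong $\Pi_{n+1}$-collection. In settings (V) and (L), the weaker scheme of $\Sigma_{n+2}$-foundation is covered by the case $k=1$ of our results.

\begin{theorem}
In settings (V) and (L), $T_0+\Sigma_{n+2}$-foundation is the same theory as $T_1$. It is therefore $\Pi_{n+3}$-conservative over $S+\{\Cor(\omega^j) \mid j \in \omega\}$.
\end{theorem}

\begin{proof}
The scheme of $\Sigma_{n+2}$-foundation implies $\Pi_{n+2}$-induction on $\omega$. Conversely, work in $T_1$. Suppose that $\phi$ is $\Pi_{n+1}$, and that $\{x \mid \exists y\, \phi(x,y)\}$ is nonempty and has no $\in$-minimal element. Each
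$$X_\beta=\{x \in W_\beta \mid (\exists y \in W_\beta)\phi(x,y)\}$$
is a set. By collection and $\Delta_{n+2}$-separation, for each $\beta$ there is a least $F(\beta)>\beta$ such that every member of $X_\beta$ has an element in $X_{F(\beta)}$. The function $F$ is $\Sigma_{n+2}$. Choose $\beta$ with $X_\beta \neq \emptyset$, and let $\delta=\sup_i F^i(\beta)$. Then $X_\delta$ is a nonempty set with no $\in$-minimal element, which is a contradiction. The last statement is Theorem \ref{Th:CorrectOrdinals} with $k=1$.
\end{proof}

Theorem \ref{Th:Forcing} provides induction along $\omega$ only, and we have not determined the corresponding consequences of foundation outside these cases. For an ordinal analysis of collection in the presence of full foundation, see \cite{ara23}.

\begin{question}
Does $\mathbf{M}+\Pi_1\coll+\Sigma_2\ind$ prove $\Sigma_2$-foundation?
\end{question}

\begin{question}
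For $m \geq n+2$, which iteration principles axiomatise the $\Pi_{n+3}$-consequences of $\Mm+\Pi_{n+1}\coll+\Pi_m$-foundation?
\end{question}

\end{document}
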